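\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\res}{{\restriction}}

\title{A Priority-Free Construction of a\\ Non-Codeable $3$-Tardy Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cholak, Gerdes and Lange answered a question of Harrington and Soare by building a $3$-tardy set that no $2$-tardy set computes. Their argument uses a tree of strategies with three levels of diagonalization requirements. We give a short, self-contained proof with no tree and no injury. A small change places the set below any given prompt degree. We also show that the theorem has no analogue at higher levels, since every very tardy set is Turing equivalent to a $3$-tardy set.
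\end{abstract}

\section{Introduction}

The computably enumerable (c.e.)\ sets form a lattice $\mathcal{E}$ under inclusion. Post's program led to the problem of finding a nonempty property, definable in $\mathcal{E}$, that forces a set to be noncomputable and incomplete. Harrington and Soare \cite{HS91} found such a property $Q$. The reason it works is dynamic: a set satisfying $Q$ is \emph{$2$-tardy}, so its elements can be announced long before they are enumerated \cite{HS98}. Allowing announcements to be withdrawn gives the wider classes of \emph{$n$-tardy} and \emph{very tardy} sets. Every c.e.\ set that is not very tardy is automorphic to a complete set \cite{HS96}.

Cholak, Gerdes and Lange \cite[Theorem~2.1]{CGL} proved that a single withdrawal already makes a difference in the Turing degrees: some $3$-tardy set is computed by no $2$-tardy set. Our purpose is to give a simpler proof of this theorem. Their paper also contains results on definability and on low$_2$ sets, which are independent of it and are not treated here. We start with the definitions.

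\subsection{Tardiness and its witnesses}

Notation follows \cite{Soare}. We use the usual conventions that $x\in W_{e,s}$ implies $x<s$, and that $\varphi_{e,s}(x){\downarrow}=y$ implies $x,y<s$. An \emph{enumeration} of a c.e.\ set is a computable increasing sequence of finite sets whose union is that set.

An \emph{$n$-c.e.\ presentation} is a tuple of indices $(e_1,\dots,e_n)$. It presents the set
\[
X=(W_{e_1}-W_{e_2})\cup(W_{e_3}-W_{e_4})\cup\cdots,
\]
where the last term is $W_{e_n}$ if $n$ is odd. Replacing each $W_{e_i}$ by $W_{e_i,s}$ gives the approximation $X_s$. We use the same letter for a presentation and its set, and we write $X^2_e$ for the $e$th $2$-c.e.\ presentation.

\begin{definition}[Harrington and Soare]
Let $\{A_s\}$ be an enumeration of $A$. A presentation $X$ is a \emph{$p$-witness} for $A$ if
\[
X=\overline{A}\qquad\text{and}\qquad X_s\cap A_{p(s)}=\emptyset\ \text{ for all } s.
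\]
The set $A$ is \emph{very tardy} if it has a $p$-witness for every nondecreasing computable function $p$. It is \emph{$n$-tardy} if these witnesses can all be chosen $n$-c.e.
\end{definition}

The choice of enumeration does not matter. Indeed, any other enumeration satisfies $A'_s\subseteq A_{r(s)}$ for some nondecreasing computable $r$, and we may replace $p$ by $r\circ p$.

We will verify $3$-tardiness through the following criterion, in which $W_u$ is the set of announced numbers.

\begin{lemma}\label{L:criterion}
Suppose that for each nondecreasing computable $p$ there is an index $u$ such that
\begin{enumerate}
\item[(i)] $A-W_u$ is computable,
\item[(ii)] $W_u-A$ is c.e., and
\item[(iii)] $W_u\cap A_{p(s)}\subseteq W_{u,s}$ for all $s$.
\end{enumerate}
Then $A$ is $3$-tardy.
\end{lemma}

\begin{proof}
Let $X$ have the three c.e.\ components $\overline{A}\cup W_u$, $W_u$ and $W_u-A$, with index $u$ for the second. Then $X=\overline{A}$. An element $x$ of $A_{p(s)}$ is not in the third component. If it is in the first, then it is in $W_u$, and so in $W_{u,s}$. Hence $x\notin X_s$.
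\end{proof}

\subsection{Codeability}

A set is \emph{codeable} if, for every noncomputable c.e.\ set $C$, it is computed by the image of $C$ under some automorphism of $\mathcal{E}$. Harrington and Soare \cite{HS98} showed that the codeable sets are exactly those computed by a $2$-tardy set. Their question whether all $3$-tardy sets are codeable thus takes the following form.

\begin{question}[Harrington and Soare; see {\cite[\S1.3]{CGL}}]\label{Q:HS}
Is each $3$-tardy set Turing reducible to a $2$-tardy set?
\end{question}

The only earlier proof of the negative answer that we know is the one in \cite{CGL}. It runs a pinball machine on a tree of strategies. For each potential reduction of $A$ to a set $B$, there is a subrequirement for each potential witness for $B$, and each of these has infinitely many subrequirements of its own, for a second witness. Expansionary stages are measured at all three levels, and balls are cancelled as the approximation to the true path moves.

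The proof in \S\ref{S:main} keeps two ideas from \cite{CGL}. Numbers are delayed at a succession of gates, with the third component of a witness absorbing those that are discarded. Also, a $2$-c.e.\ approximation can never take back a number that it has removed. The pinball model itself is due to Lerman \cite{Lerman}.

The simplification is to make the motion of the balls independent of the diagonalization. Each requirement is sent a copy of one fixed c.e.\ set $H$, and merely inspects its balls as they leave the machine. If it never gets a chance to act, then $B$ computes $H$, as in the coding strategy of Sacks \cite{Sacks}. We choose $H$ so that this is impossible. This removes the second witness and all the subrequirements. The gates need no guesses about one another, so the tree is not needed either.

Cholak, Gerdes and Lange also asked about higher levels.

\begin{question}[{\cite[\S6]{CGL}, \cite[Question~3.13]{Cholak}}]\label{Q:higher}
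For which $n$ does some $(n+1)$-tardy set fail to be reducible to any $n$-tardy set?
\end{question}

In \S\ref{S:collapse} we show that this happens for no $n\ge3$. That section is not used in the proof of the main theorem.

\section{A $3$-tardy that no $2$-tardy computes}\label{S:main}

In this section we answer Question~\ref{Q:HS}, using nothing beyond the $s$-$m$-$n$ theorem and the recursion theorem.

\begin{theorem}[Cholak, Gerdes and Lange \cite{CGL}]\label{T:main}
Some $3$-tardy set $A$ satisfies $A\nleq_T B$ for every $2$-tardy set $B$.
\end{theorem}

We first isolate a property shared by all c.e.\ sets below a $2$-tardy set. We then build a $3$-tardy set without it.

\subsection{Sets computed by a $2$-tardy}

Finite sets are identified with their canonical indices. Say that $n=\pair{v}{e}$ \emph{certifies $x$ at stage $s$} if there is a finite set $F$ with
\[
\pair{x}{F}\in W_{v,s}\qquad\text{and}\qquad F\subseteq X^2_{e,s}.
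\]
This is a computable relation of $n$, $x$ and $s$.

\begin{lemma}\label{L:certify}
Let $\{C_s\}$ be an enumeration of $C$, and suppose that $C\le_T B$ with $B$ $2$-tardy. Then there are a number $n$ and a partial $B$-computable function $h$ such that
\begin{enumerate}
\item[(a)] if $x\in C_s$, then $n$ does not certify $x$ at stage $s$;
\item[(b)] if $x\notin C$, then $h(x)$ is defined and $n$ certifies $x$ at every stage $s\ge h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\Phi^B$. Let $W_v$ consist of the pairs $\pair{x}{F}$ such that, for some $s$, we have $\Phi^{B_s}(x){\downarrow}=0$ and $F$ is the set of oracle queries answered negatively in this computation. Positive answers from $B_s$ are correct for $B$, so
\begin{equation}\label{E:reduction}
x\notin C\iff(\exists F)\,[\,\pair{x}{F}\in W_v\ \wedge\ F\cap B=\emptyset\,].
\end{equation}
Let $p(s)$ be the least $t$ such that $F\cap B_t\neq\emptyset$ whenever $\pair{x}{F}\in W_{v,s}$ and $x\in C_s$. This function is total by \eqref{E:reduction}, and it is computable and nondecreasing. Let $X^2_e$ be a $p$-witness for $B$, and put $n=\pair{v}{e}$.

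For (a), let $x\in C_s$ and $\pair{x}{F}\in W_{v,s}$. Then $F$ meets $B_{p(s)}$, so $F\not\subseteq X^2_{e,s}$.

For (b), use $B$ to search for $F$ and $s$ with $\pair{x}{F}\in W_{v,s}$, $F\cap B=\emptyset$ and $F\subseteq X^2_{e,s}$, and put $h(x)=s$. If $x\notin C$, the search succeeds by \eqref{E:reduction}, because $X^2_e=\overline{B}$. A number that leaves a $2$-c.e.\ approximation never returns. Since $F\subseteq X^2_e$, it follows that $F\subseteq X^2_{e,t}$ for all $t\ge s$.
\end{proof}

Diagonalizing gives a form of Harrington and Soare's result that $2$-tardy sets are incomplete.

\begin{lemma}\label{L:H}
There is a c.e.\ set $H$ that no $2$-tardy set computes.
\end{lemma}

\begin{proof}
Enumerate $n$ into $H$ at the first stage $s\ge n$, if any, at which $n$ certifies $n$. Suppose that a $2$-tardy set computes $H$, and take $n$ from Lemma~\ref{L:certify}. By (a), $n$ never enters $H$. But then (b) puts $n$ into $H$.
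\end{proof}

\subsection{Building $A$}

The machine has a \emph{gate} $e$ for each $e\in\omega$. We call the number $x=\pair{n}{k}$ a \emph{ball} of \emph{column} $n$. It arrives at gate $n$ at the first stage $s>x$, if any, with $k\in H_s$. It then visits gates $n,n-1,\dots,0$ in turn, arriving at each gate at the stage when it leaves the previous one. When it leaves gate $0$, it \emph{lands}.

Suppose that $x$ arrives at gate $e$ at stage $s$.
\begin{itemize}
\item If $\varphi_{e,s}(y){\downarrow}$ for all $y\le x$, then gate $e$ \emph{stops} $x$. The ball leaves at the first stage $t>s$, if any, such that $x\in W_{g(e),a}$ and $\varphi_{e,t}(a){\downarrow}$ for some $a<t$.
\item Otherwise $x$ is not stopped, and it leaves at stage $s+1$.
\end{itemize}
Here $g$ is a computable function such that
\[
W_{g(e)}=\{x: \text{gate $e$ stops $x$}\}.
\]
To obtain $g$, start with any $c$ and run the machine with $g(e)$ an index, found effectively from $c$ and $e$, for $\{x:\pair{e}{x}\in W_c\}$. The set of pairs $\pair{e}{x}$ such that gate $e$ stops $x$ is c.e.\ uniformly in $c$. By the recursion theorem, it equals $W_c$ for some $c$.

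The set $A$ is defined by one rule, starting from $A_0=\emptyset$.
\begin{quote}
A ball $x$ of column $n$ enters $A$ at stage $t$ iff $x$ lands at stage $t$, $n$ certifies $x$ at stage $t$, and $A_{t-1}$ contains no ball of column $n$.
\end{quote}
Only balls $x<t$ can land at stage $t$. Thus $\{A_t\}$ is an enumeration, and $A$ has finitely many elements in each column.

\subsection{Verification}

\begin{lemma}\label{L:gates}
Only finitely many balls remain forever at any one gate.
\end{lemma}

\begin{proof}
If $\varphi_e(y){\uparrow}$, then gate $e$ stops only balls $x<y$. If $\varphi_e$ is total, then every ball stopped at gate $e$ leaves, since it belongs to $W_{g(e)}$.
\end{proof}

\begin{lemma}\label{L:tardy}
$A$ is $3$-tardy.
\end{lemma}

\begin{proof}
Let $p=\varphi_e$ be total and nondecreasing. We apply Lemma~\ref{L:criterion} with $u=g(e)$.

Given a ball that is known to arrive at gate $e$, we can decide whether it is in $A$. Indeed, by Lemma~\ref{L:gates} for gates $e,\dots,0$, only finitely many such balls fail to land, and we may build a list of them into the algorithm. For any other such ball, we wait until it lands and see whether it enters $A$. As every element of $W_u$ arrives at gate $e$, this proves (ii).

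For (i), we may ignore the columns $n<e$, which contain finitely many elements of $A$. Given $x$ in another column, compute the first stage $m$ by which $\varphi_e$ has converged on all $y\le x$. If $x$ arrives at gate $e$ before stage $m$, then $x\notin W_u$, and we can decide whether $x\in A$. If not, then $x$ cannot land without being stopped at gate $e$, so $x\notin A-W_u$.

For (iii), let $x\in W_u\cap A_{p(s)}$. Then $x$ was stopped at gate $e$ and left it at a stage $t\le p(s)$. So $x\in W_{u,a}$ for some $a$ with $p(a)<t\le p(s)$. Since $p$ is nondecreasing, $a<s$, and hence $x\in W_{u,s}$.
\end{proof}

\begin{lemma}\label{L:notbelow}
No $2$-tardy set computes $A$.
\end{lemma}

\begin{proof}
Suppose that $A\le_T B$ with $B$ $2$-tardy, and take $n$ and $h$ from Lemma~\ref{L:certify} for the enumeration $\{A_t\}$. By (a), no ball of column $n$ enters $A$. So by (b), $h$ is defined on all of column $n$, and
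\[
L=\{k:\pair{n}{k}\text{ lands before stage }h(\pair{n}{k})\}
\]
is computable from $B$. No ball $x$ of column $n$ lands at a stage $t\ge h(x)$, since it would be certified by $n$ and would enter $A$. Hence $L=\{k:\pair{n}{k}\text{ lands}\}$. By Lemma~\ref{L:gates} for gates $n,\dots,0$, this set differs finitely from $H$. Thus $H\le_T B$, contrary to Lemma~\ref{L:H}.
\end{proof}

Theorem~\ref{T:main} follows from Lemmas~\ref{L:tardy} and~\ref{L:notbelow}. In particular, $A$ is neither $2$-tardy nor codeable.

\subsection{Working below a prompt degree}

Cholak's survey \cite[Theorem~3.7]{Cholak} states the theorem of \cite{CGL} with the additional clause that the set can be built below any prompt degree. Ordinary prompt permitting gives this here too. We use the standard characterization (\cite{AJSS}; see \cite[Chapter~XIII]{Soare}): a c.e.\ set $P$ with enumeration $\{P_s\}$ has prompt degree iff there is a computable $q$, with $q(s)\ge s$ for all $s$, such that for every infinite $W_e$,
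\begin{equation}\label{E:prompt}
(\exists x)(\exists s)\,[\,x\text{ enters $W_e$ at stage $s$}\ \wedge\ P_s\res x\neq P_{q(s)}\res x\,].
\end{equation}

\begin{theorem}[Cholak, Gerdes and Lange]\label{T:prompt}
If $P$ is a c.e.\ set of prompt degree, then the set $A$ in Theorem~\ref{T:main} can be chosen with $A\le_T P$.
\end{theorem}

\begin{proof}
Keep the same machine. Choose a computable $j$ such that $W_{j(n)}$ consists of the balls of column $n$ that land and are certified by $n$ at their landing stage. Call $x\in W_{j(n)}$ \emph{permitted} if $P_s\res x\ne P_{q(s)}\res x$, where $s$ is the stage at which $x$ enters $W_{j(n)}$. Add to the rule for $A$ the demand that $x$ be permitted. A ball that meets the other demands is in $W_{j(n)}$, so the rule remains effective. The proof of Lemma~\ref{L:tardy} is unchanged.

In the proof of Lemma~\ref{L:notbelow}, column $n$ is still disjoint from $A$. So no element of $W_{j(n)}$ is permitted, and $W_{j(n)}$ is finite by \eqref{E:prompt}. Thus only finitely many balls $x$ of column $n$ land at a stage $t\ge h(x)$. Again $L$ differs finitely from $H$, giving the same contradiction.

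Finally, given $x$ in any column $n$, use $P$ to find $s$ with $P_s\res x=P\res x$. If $x\notin W_{j(n),s}$, then $x$ is not permitted, so $x\notin A$. Otherwise $x$ lands, and we see at that stage whether it enters $A$. Hence $A\le_T P$.
\end{proof}

\section{A $3$-tardy in the degree of every very tardy}\label{S:collapse}

We turn to Question~\ref{Q:higher}. A witness for a very tardy set may announce the same number several times. We pass to a set in which each of these announcements concerns different numbers.

\begin{theorem}\label{T:collapse}
Every very tardy set $A$ is Turing equivalent to a $3$-tardy set $B$.
\end{theorem}

\begin{proof}
List all presentations of all lengths effectively as $Y^0,Y^1,\dots$, and let $n_i$ be the length of $Y^i$. Let $c_i(x,s)$ be the number of $t<s$ with $Y^i_t(x)\ne Y^i_{t+1}(x)$. Then $c_i(x,s)\le n_i$, and $c_i(x,s)$ is odd iff $x\in Y^i_s$.

By a computable bijection, identify $\omega$ with the set of pairs $(x,\sigma)$ such that $\sigma\in\prod_{i\le x}\{0,\dots,n_i\}$. If $x$ enters $A$ at stage $t$, enumerate into $B$ at stage $t$ the pair $(x,\sigma)$ given by
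\[
\sigma(i)=c_i(x,t)\qquad(i\le x).
\]
Then $B\le_T A$. Also $A\le_T B$, since $x\in A$ iff one of the finitely many pairs $(x,\sigma)$ is in $B$.

Choose a computable $d$ with
\[
W_{d(i)}=\{(x,\sigma): x\ge i\ \wedge\ (\exists s)\,[\,0<\sigma(i)\le c_i(x,s)\,]\}.
\]
Let $r(s)$ be the least $t$ such that $(x,\sigma)\in W_{d(i),t}$ whenever $i\le x\le s$ and $0<\sigma(i)\le c_i(x,s+1)$. The function $r$ is total, computable and nondecreasing.

Now fix a nondecreasing computable $p$. Let $Y^i$ be a witness for $A$ with respect to the function $s\mapsto\max\{s,p(r(s))\}$. Then $c_i(x,t)$ is even if $x\in A_t$, and $\lim_s c_i(x,s)$ is odd if $x\notin A$. We apply Lemma~\ref{L:criterion} to $B$ with $u=d(i)$.

Given a pair known to satisfy $x\ge i$ and $\sigma(i)\le\lim_s c_i(x,s)$, we can decide whether it is in $B$. If $\sigma(i)$ is odd, it is not. If $\sigma(i)$ is even, there is a stage $s$ with $x\in A_s$ or $c_i(x,s)>\sigma(i)$, and for such an $s$ the pair is in $B$ iff it is in $B_s$. This procedure applies to all elements of $W_u$, which proves (ii). It also applies to all pairs with $x\ge i$ and $\sigma(i)=0$. Apart from the finitely many pairs with $x<i$, the set $B-W_u$ consists exactly of the elements of $B$ with $\sigma(i)=0$. This proves (i).

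For (iii), let $(x,\sigma)\in W_u\cap B_{p(s)}$, and let $t\le p(s)$ be the stage at which $x$ enters $A$. Then $\sigma(i)=c_i(x,t)$ is positive and even. Take $a$ with $c_i(x,a)=\sigma(i)-1$ and $c_i(x,a+1)=\sigma(i)$. Then $x\in Y^i_a$, so $i\le x<a$, and $(x,\sigma)\in W_{u,r(a)}$ by the definition of $r$. Moreover $x\notin A_{p(r(a))}$, so $p(r(a))<t\le p(s)$. Hence $r(a)<s$ and $(x,\sigma)\in W_{u,s}$.
\end{proof}

Padding with empty components shows that a $3$-tardy set is $n$-tardy for every $n\ge3$. Theorems~\ref{T:main} and~\ref{T:collapse} therefore give the following.

\begin{corollary}
Let $n\ge2$. There is an $(n+1)$-tardy set that no $n$-tardy set computes iff $n=2$.
\end{corollary}

\section{Open Questions}

The construction in \S\ref{S:main} makes no attempt to control the orbit of $A$. Cholak \cite[Question~3.12]{Cholak} raised the next question for the set built in \cite{CGL}, and it may be easier to approach for the present one.

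\begin{question}
Is the set $A$ of \S\ref{S:main} automorphic to a complete set?
\end{question}

By Theorem~\ref{T:prompt}, every prompt degree computes a non-codeable $3$-tardy set, while the degree of a codeable set computes none.

\begin{question}
Which c.e.\ degrees compute a non-codeable $3$-tardy set?
\end{question}

\end{document}
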